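\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\db{\bar\partial}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}

\begin{document}

\title{The corona problem on pseudoconvex domains with Lipschitz boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $H^2$ corona theorem for two generators on every bounded pseudoconvex domain with Lipschitz boundary, and for any finite number of generators if the boundary is $C^1$. For the Bergman spaces with weight $\delta_\Omega^{-\alpha}$, we prove the corona theorem on all such Lipschitz domains, for any finite number of generators and in the full range $\alpha<1$. No assumption is made on the Diederich-Forn{\ae}ss exponents, global or local.
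\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain and let $f=(f_1,\dots,f_m)$ be a holomorphic map on $\Omega$ such that
\begin{equation}\label{data}
0<\nu\le |f|\le 1
\end{equation}
for some constant $\nu$. The corona problem for a space $X$ of holomorphic functions is to solve
\begin{equation}\label{div}
f_1g_1+\cdots+f_mg_m=h,\qquad g_1,\dots,g_m\in X,
\end{equation}
for every $h\in X$. Carleson \cite{Carleson} solved it for $X=H^\infty$ on the disc. Sibony \cite{Sibony} showed that this result fails on some smooth pseudoconvex domains. The natural substitutes for $H^\infty$ are the weighted Bergman spaces
$$
A^2_\alpha(\Omega)=\Big\{h\in{\mathcal O}(\Omega):\int_\Omega|h|^2\delta_\Omega^{-\alpha}dV<\infty\Big\},\qquad\alpha<1,
$$
where $\delta_\Omega$ denotes the distance to the boundary, and their endpoint, the Hardy space $H^2(\Omega)$.

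For $\alpha\le0$ the function $\alpha\log\delta_\Omega$ is plurisubharmonic (psh), and the problem is solved by the methods of H\"ormander \cite{H65,H67} and Skoda \cite{Skoda}. For $\alpha>0$ the weight has the wrong sign. Chen \cite{Chen} showed that H\"ormander's estimate nevertheless holds with the extra weight $\delta_\Omega^{-\alpha}$, $\alpha<1$, if $\partial\Omega$ is $C^2$. He deduced the corona theorem in $A^2_\alpha(\Omega)$ for two generators. The $H^2$ problem was solved by Andersson \cite{Andersson} on smooth domains with a psh defining function. Very recently Xing \cite{Xing} solved it on all pseudoconvex domains with $C^2$ boundary, even in $H^p$, $0<p\le2$, and with explicit bounds.

All these arguments exploit that $-\delta_\Omega$ is close to being psh. In Chen's proof, this means that locally there are psh functions comparable to $-\delta_\Omega^{\eta}$ with $\eta$ as close to $1$ as one likes. On a Lipschitz domain such functions exist for some $\eta>0$, by a theorem of Harrington \cite{Harrington}, and this gives weighted estimates for small $\alpha$ (cf. \cite{BC}). But at a planar corner of opening $\theta>\pi$ one necessarily has $\eta\le\pi/\theta$, even locally.

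We shall see that the corona problem is not affected by this obstruction. For a Lipschitz domain, $H^2(\Omega)$ consists of the holomorphic functions whose nontangential maximal function is square integrable with respect to surface measure. This is the usual Hardy space when $\partial\Omega$ is $C^2$.

\begin{theorem}\label{th:two}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with Lipschitz boundary and let $f=(f_1,f_2)$ satisfy \eqref{data}. Then every $h\in H^2(\Omega)$ can be written as $f_1g_1+f_2g_2$ with $g_1,g_2\in H^2(\Omega)$.
\end{theorem}

For more generators we have the following two results.

\begin{theorem}\label{th:C1}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with $C^1$ boundary and let $f=(f_1,\dots,f_m)$ satisfy \eqref{data}. Then \eqref{div} is solvable in $H^2(\Omega)$ for every $h\in H^2(\Omega)$. It is enough that $\partial\Omega$ be locally a graph with Lipschitz constant at most $\varepsilon$, for a suitable $\varepsilon=\varepsilon(n,m,\nu)>0$.
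\end{theorem}

\begin{theorem}\label{th:alpha}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with Lipschitz boundary, let $f=(f_1,\dots,f_m)$ satisfy \eqref{data}, and let $0<\alpha<1$. Then \eqref{div} is solvable in $A^2_\alpha(\Omega)$ for every $h\in A^2_\alpha(\Omega)$.
\end{theorem}

The range of $\alpha$ cannot be enlarged, since $A^2_\alpha(\Omega)=\{0\}$ for $\alpha\ge1$ (cf. \cite{Chen}). In each of the three cases we prove that the whole Koszul complex of $f$ is exact. As point evaluations are continuous, we get

\begin{corollary}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with Lipschitz boundary and let $f\in H^\infty(\Omega)^m$. The Taylor spectrum of multiplication by $f$ on $A^2_\alpha(\Omega)$, $0<\alpha<1$, is $\overline{f(\Omega)}$. The same is true on $H^2(\Omega)$ if $m=2$ or if $\partial\Omega$ is $C^1$.
\end{corollary}

The proofs share one idea. We apply H\"ormander's estimate to a transversal {\it derivative} of the unknown function, for which the relevant weight $\delta_\Omega^{2-\alpha}$ has the right sign. The function itself is then estimated along transversal lines, where only analysis in one variable is needed. Differentiating the datum along a transversal field goes back to Wolff's proof of Carleson's theorem (cf. \cite{Garnett}), and is used in \cite{Andersson,Xing} inside an integration by parts.

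We treat only the exponent $p=2$, and one case is left open.

\begin{problem}
Does Theorem~\ref{th:two} hold for $m\ge3$ when the Lipschitz constant is large?
\end{problem}

\section{Proof of Theorem~\ref{th:two}}

2.1. For a bounded Lipschitz domain $D$, put $\cH^s(D)={\mathcal O}(D)\cap W^s(D)$, where $W^s$ is the $L^2$ Sobolev space. We write $\delta=\delta_D$ and omit Lebesgue measure from integrals. We shall use the following standard facts (cf. \cite{Dahlberg,JK}, and \cite{Kenig} for $n=1$):
$$
\cH^{\alpha/2}(D)=A^2_\alpha(D)\quad(0<\alpha<1),\qquad \cH^{1/2}(D)=H^2(D),
$$
and the nontangential maximal function $h^*$ of any $h\in{\mathcal O}(D)$ satisfies
\begin{equation}\label{area}
\int_{\partial D}(h^*)^2d\sigma\asymp\int_D(|h|^2+|\nabla h|^2)\,\delta,
\end{equation}
with constants depending only on the Lipschitz character of $D$. In particular, $\cH^s(D)$ is a module over $H^\infty(D)$ for $0<s\le1/2$.

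Let $\B$ be the unit ball. We call a domain $D$ {\it $\rho$-starlike} if $\rho\B\subset D\subset\B$ and $D$ is star-shaped with respect to every point of $\rho\B$. Such a domain is Lipschitz, with character controlled by $\rho$. For $b\in\partial D$ and $0\le r<1$ we have
\begin{equation}\label{dist}
\rho(1-r)\le\delta(rb)\le1-r.
\end{equation}
Hence $\delta(tz)\asymp\delta(z)+1-t$ for $z\in D$ and $0\le t\le1$.

If $\Omega$ is Lipschitz and pseudoconvex, each point of $\overline\Omega$ has arbitrarily small convex neighborhoods $U$ such that $\Omega\cap U$ is starlike after a translation and a dilation. Indeed, one takes balls at interior points and tall coordinate cylinders at boundary points. These domains $\Omega\cap U$ are pseudoconvex.

\medskip

2.2. Let $D$ be $\rho$-starlike. Put $N=2n$, $\tau_t(z)=tz$ and $R=\sum z_j\partial/\partial z_j$. On smooth forms we define
$$
L=\frac{d}{dt}\Big|_{t=1}\tau_t^*,\qquad T=\int_0^1t^{N-1}\tau_t^*\,dt.
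$$
Both operators commute with $\db$, and $T$ is the inverse of $L+N$. On functions, $L=R+\bar R$.

\begin{lemma}\label{hardy}
If $M>n$, $\beta>-1$ and $F\ge0$, then
$$
\int_D\Big(\int_0^1F(tz)t^{M-1}dt\Big)^2\delta^\beta\le C\int_DF^2\delta^{\beta+2}.
$$
\end{lemma}

\begin{proof}
By \eqref{dist} it suffices to work on one ray, with $\delta=1-r$ and the measure $r^{2n-1}dr$. For $r\le1/2$, apply Minkowski's inequality, noting that $\int_0^1t^{M-1-n}dt<\infty$. For $r\ge1/2$, the inner integral is at most $2^M\int_0^rF(x)x^{M-1}dx$. Its part over $(0,1/2)$ is estimated by Schwarz's inequality. Its part over $(1/2,r)$ is estimated by Hardy's inequality
$$
\int_0^\infty\Big(\int_y^\infty G\Big)^2y^\beta dy\le\frac4{(\beta+1)^2}\int_0^\infty G^2y^{\beta+2}dy,
$$
with $y=1-r$.
\end{proof}

For $h\in{\mathcal O}(D)$, put
$$
\|h\|_D^2=\int_D|(R+N)h|^2\delta.
$$
Let $G=(R+N)h$, so that $h=TG$. By Lemma~\ref{hardy} and Cauchy's estimates,
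$$
\int_D(|h|^2+|\nabla h|^2)\delta\le C\int_D(|G|^2+|\nabla G|^2)\delta^3\le C\int_D|G|^2\delta.
$$
Thus $h\in H^2(D)$ if and only if $\|h\|_D<\infty$, and $\|\cdot\|_D$ is an equivalent norm. Since $h\nabla c=\nabla(ch)-c\nabla h$, it follows from \eqref{area} that
\begin{equation}\label{mult}
\|ch\|_D^2+\int_D|h|^2|\nabla c|^2\delta\le C\sup|c|^2\,\|h\|_D^2,\qquad c\in H^\infty(D).
\end{equation}

For a unit vector $\xi$, the slice $D_\xi=\{\zeta\in\C:\zeta\xi\in D\}$ is a $\rho$-starlike planar domain, on which $R=\zeta\,\partial/\partial\zeta$. By \eqref{dist}, its boundary distance is comparable to $\delta$. The preceding discussion applies to $D_\xi$, with the same $N$ and with constants independent of $\xi$. We denote the resulting norm by $\|\cdot\|_\xi$.

By the maximum principle, inserting the factor $|\zeta|^{2n-2}$ in the integral defining $\|\cdot\|_\xi^2$ gives a uniformly equivalent norm. Polar coordinates therefore yield
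\begin{equation}\label{slice}
\|h\|_D^2\asymp\int_{\partial\B}\|h\|_\xi^2\,d\sigma(\xi),\qquad h\in{\mathcal O}(D).
\end{equation}
Finally, $D_\xi$ is simply connected. If $f$ satisfies \eqref{data}, Carleson's theorem provides holomorphic functions $c_1,\dots,c_m$ on $D_\xi$ with
\begin{equation}\label{carleson}
\sum f_jc_j=1,\qquad|c|\le C_{m,\nu}.
\end{equation}
No regularity of $c$ in $\xi$ will be needed, not even measurability.

\medskip

2.3. We first solve the problem on starlike domains.

\begin{proposition}\label{loc:two}
Theorem~\ref{th:two} holds on every pseudoconvex starlike domain $D$.
\end{proposition}

\begin{proof}
Put $\gamma_j=\bar f_j/|f|^2$. As usual, we look for a solution of the form
$$
g_1=h\gamma_1-uf_2,\qquad g_2=h\gamma_2+uf_1.
$$
These functions are holomorphic provided
$$
\db u=v:=a_1d\bar f_1+a_2d\bar f_2,\qquad a_1=\frac{h\bar f_2}{|f|^4},\quad a_2=-\frac{h\bar f_1}{|f|^4}.
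$$
Let $R$ act on the coefficients of forms. It commutes with $\db$ and annihilates $d\bar f_j$. Hence $(R+N)v=\sum(Ra_j+Na_j)\,d\bar f_j$ is $\db$-closed. Its length with respect to $i\partial\db(|z|^2+|f|^2)$ is at most $C(|h|+|Rh|+|h||Rf|)$. By H\"ormander's theorem for the psh weight $|z|^2+|f|^2-\log\delta$, together with \eqref{mult}, there is a function $w$ with
\begin{equation}\label{w}
\db w=(R+N)v,\qquad\int_D|w|^2\delta\le C\|h\|_D^2.
\end{equation}
This function is smooth because $v$ is.

Write $v=\sum v_jd\bar z_j$ and $\iota v=\sum\bar z_jv_j$. Since $\db v=0$, we have $Lv=Rv+\db(\iota v)$. Define
$$
u=T(w+\iota v).
$$
Then $\db u=T(L+N)v=v$, and in particular $\bar Ru=\iota v$. As $(L+N)u=w+\iota v$, we conclude that
\begin{equation}\label{Ru}
(R+N)u=w.
\end{equation}

It remains to show that $g_1,g_2\in H^2(D)$. Fix $\xi$ and take $c$ as in \eqref{carleson}. The function $\theta=c_1g_2-c_2g_1$ is holomorphic on $D_\xi$, and
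$$
\theta=u+h(c_1\gamma_2-c_2\gamma_1),\qquad g_1=c_1h-f_2\theta,\qquad g_2=c_2h+f_1\theta.
$$
The first identity and \eqref{Ru} give
$$
|(R+N)\theta|\le|w|+C\big(|h|+|Rh|+|h||Rc|+|h||Rf|\big).
$$
Applying \eqref{mult} on $D_\xi$, first to estimate $\theta$ and then $g_j$, we obtain
$$
\|g_j\|_\xi^2\le C\int_{D_\xi}|w|^2\delta\,|\zeta|^{2n-2}+C\|h\|_\xi^2.
$$
The functions $c_j$ no longer appear here. Integrating in $\xi$ and using \eqref{slice} and \eqref{w}, we get $\|g_j\|_D\le C\|h\|_D$.
\end{proof}

2.4. Next we pass from starlike domains to $\Omega$. The argument of this subsection belongs to the circle of ideas of Leiterer's Theorem B for Banach coherent sheaves \cite{Leiterer} (see also \cite{EP}). We give a direct proof.

Put $\Lambda^k=\Lambda^k\C^m$ and let $d_f:\Lambda^{k+1}\to\Lambda^k$ be contraction with $f$. Away from the zeros of $f$, regard $\gamma=\bar f/|f|^2$ as a function with values in $\Lambda^1$. Then
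$$
d_f(\gamma\wedge x)+\gamma\wedge d_fx=x.
$$
For forms with values in $\Lambda^k$, the operators $d_f$ and $\gamma\wedge$ act on the values, so $d_f$ commutes with $\db$. The Koszul complex of $f$ on a space $X$ is $(X\otimes\Lambda^\bullet,d_f)$. Its exactness at $\Lambda^0$ is the solvability of \eqref{div}. The next lemma is H\"ormander's diagram chase \cite{H67}.

\begin{lemma}\label{chase}
Let $V^r$ be vector spaces of $(0,r)$-forms, stable under multiplication by each $f_j$. Suppose that for $r>q$ every closed form in $V^r$ lies in $\db V^{r-1}$. Let $x\in V^q\otimes\Lambda^k$ vanish near the zeros of $f$ and satisfy $\db x=0$, $d_fx=0$. Put $x_q=x$ and $x_{r+1}=\db(\gamma\wedge x_r)$. If the components of each $\gamma\wedge x_r$ lie in $V^r$, then $x=d_fy$ for some closed $y\in V^q\otimes\Lambda^{k+1}$.
\end{lemma}

\begin{proof}
By induction, $\db x_r=0$ and $d_fx_r=0$. We construct closed forms $y_r$ with $d_fy_r=x_r$, starting from $y_{n+1}=0$. Given $y_{r+1}$, solve $\db u=y_{r+1}$ with components in $V^r$ and put $y_r=\gamma\wedge x_r-d_fu$.
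\end{proof}

The following local statement is proved by solving on shrinking neighborhoods, a method due to Dufresnoy \cite{Dufresnoy}.

\begin{lemma}\label{sob}
Let $D$ be pseudoconvex and $\rho$-starlike, $0<s<1$ and $q\ge1$. Each closed $(0,q)$-form $v$ in $W^s(D)$ equals $\db u$ for some $u$ in $W^s(D)$.
\end{lemma}

\begin{proof}
Extend $v$ to a form $\tilde v$ in $W^s(\C^n)$. For $0<t\le1$, let $v_t$ be the convolution of $\tau_{1/(1+2t)}^*\tilde v$ with a standard mollifier supported in $t\rho\B$. Since $(1+t)D+t\rho\B\subset(1+2t)D$, the form $v_t$ is closed on $(1+t)D$.

The operator $\tilde v\mapsto v_t-\tilde v$, with values in $L^2(2\B)$, has norm $O(1)$ on $L^2$ and $O(t)$ on $W^1$. Put $w_0=v_1$ and $w_k=v_{2^{-k}}-v_{2^{1-k}}$ for $k\ge1$. As $W^s=(L^2,W^1)_{s,2}$, the numbers $b_k=\|w_k\|_{L^2(2\B)}$ satisfy $\sum4^{ks}b_k^2<\infty$.

Let $u_k$ be the $L^2$-minimal solution of $\db u_k=w_k$ on $(1+2^{-k})D$. Its $L^2$ norm is at most $Cb_k$. It is annihilated by the formal adjoint of $\db$, so interior elliptic estimates give $\|u_k\|_{W^1(D)}\le C2^kb_k$. By the $J$-method of interpolation, $u=\sum u_k$ belongs to $W^s(D)$, and $\db u=v$.
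\end{proof}

\begin{lemma}\label{glob}
Lemma~\ref{sob} holds on every bounded pseudoconvex Lipschitz domain $\Omega$.
\end{lemma}

\begin{proof}
Let $Y^q$ be the Hilbert space of $(0,q)$-forms $u$ with $u,\db u\in W^s(\Omega)$, and let $Z^q\subset Y^q$ be the kernel of $\db$. We use descending induction on $q\ge1$, so we may assume the assertion in degrees greater than $q$. We claim that
\begin{equation}\label{fibre}
Z^q=\db Y^{q-1}+\sum_j(z_j-p_j)Z^q\qquad\text{for every }p\in\C^n.
\end{equation}
Let $v\in Z^q$. Using Lemma~\ref{sob} near $p$ and a cut-off function, we can subtract an element of $\db Y^{q-1}$ so that $v$ vanishes near $p$. Lemma~\ref{chase}, applied to the map $z-p$ and the spaces of $W^s$ forms, then gives \eqref{fibre}.

Suppose that $\db:Y^{q-1}\to Z^q$ is not onto, so that its adjoint is not bounded below. Consider the bounded sequences $(\ell_k)$ in the dual of $Z^q$ with $\|\ell_k\circ\db\|\to0$, modulo null sequences. They form a nonzero Banach space, on which $z_1,\dots,z_n$ act as commuting bounded operators. Such a tuple has a joint approximate eigenvalue $p$ (cf. \cite{SZ}). Choosing representatives, we find functionals $\ell_k$ of norm one with
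$$
\|\ell_k\circ\db\|\to0,\qquad\|\ell_k\circ(z_j-p_j)\|\to0,\quad 1\le j\le n.
$$
By the open mapping theorem, this contradicts \eqref{fibre}.
\end{proof}

\begin{proposition}\label{patch}
Let $\Omega$ be a bounded pseudoconvex Lipschitz domain, $0<s\le1/2$ and $f\in H^\infty(\Omega)^m$. Suppose that each point of $\overline\Omega$ has arbitrarily small neighborhoods $U$ such that $\Omega\cap U$ is Lipschitz and the Koszul complex of $f$ on $\cH^s(\Omega\cap U)$ is exact. Then the Koszul complex on $\cH^s(\Omega)$ is exact.
\end{proposition}

\begin{proof}
Let ${\mathcal Y}^q$ be the sheaf on $\C^n$ whose sections over $U$ are the forms $u$ on $\Omega\cap U$ with $\chi u\in Y^q$ for all $\chi\in C_0^\infty(U)$. Let ${\mathcal A}\subset{\mathcal Y}^0$ be the kernel of $\db$. By Lemma~\ref{sob}, ${\mathcal Y}^\bullet$ is a fine resolution of ${\mathcal A}$. By Lemma~\ref{glob}, $H^q(\C^n,{\mathcal A})=0$ for $q\ge1$.

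The hypothesis says that $({\mathcal A}\otimes\Lambda^\bullet,d_f)$ is an exact complex of sheaves. It is finite and its terms are acyclic, so its complex of global sections is exact.
\end{proof}

Now we prove Theorem~\ref{th:two}. Let $D$ be pseudoconvex and starlike. If $g_1,g_2\in H^2(D)$ and $f_1g_1+f_2g_2=0$, then $(g_1,g_2)=\theta(-f_2,f_1)$ for a unique holomorphic function $\theta$. Since $|\theta|\le|g|/\nu$, we have $\theta\in H^2(D)$. Together with Proposition~\ref{loc:two}, this shows that the Koszul complex on $H^2(D)$ is exact. Proposition~\ref{patch} with $s=1/2$ finishes the proof. Q.E.D.

\section{Proof of Theorem~\ref{th:C1}}

For $m\ge3$ the kernel of $f$ has no evident bounded frame, and we have to differentiate with a Chern connection. This produces a curvature term. It will cancel against the curvature term in Green's formula on the slices, provided these are close to discs.

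\begin{proposition}\label{loc:C1}
There is $\rho=\rho(n,m,\nu)<1$ with the following property. If $D$ is pseudoconvex and $\rho$-starlike and $f$ satisfies \eqref{data} on $D$, then the Koszul complex of $f$ on $H^2(D)$ is exact.
\end{proposition}

3.1. We assume $\rho\ge1/2$. The constants $C$ of this section depend only on $n,m,\nu$. Fix $0\le k<m$; exactness at $\Lambda^m$ is obvious.

The spaces $E_a=\ker d_a\subset\Lambda^{k+1}$ form a holomorphic vector bundle over $\C^m\setminus\{0\}$. Multiply its Euclidean metric by $e^{-A|a|^2}$. Choose $A$ so large that, over $\{\nu\le|a|\le1\}$, the curvature is at least $i\partial\db|a|^2\otimes{\rm Id}$ in the sense of Nakano.

Let $S=f^*E$, with Chern connection $\nabla$, and put $\Theta_{j\bar l}=[\nabla_j,\partial/\partial\bar z_l]$. For a tensor $\tau=\sum\partial/\partial z_j\otimes u_j$, the curvature form $\Theta(\tau)=\sum\langle\Theta_{j\bar l}u_j,u_l\rangle$ satisfies
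\begin{equation}\label{nak}
|df(\tau)|^2\le\Theta(\tau)\le C|df(\tau)|^2.
\end{equation}
Put
$$
\cD=\nabla_R+N,\qquad W=\delta(2-\delta).
$$
For a smooth section $u$ of $S$, regarded as a function with values in $\Lambda^{k+1}$, we have
\begin{equation}\label{size}
|\cD u|+\Theta(R\otimes u)^{1/2}\le C(|u|+|Ru|+|u||Rf|).
\end{equation}
The function $-\log W$ is psh, because $x-\log(2-e^{-x})$ is convex and increasing for $x=-\log\delta\ge0$. On each slice we consider the quadratic form
$$
I_\xi(u)=\int_{D_\xi}\big(|\cD u|^2-\Theta(R\otimes u)\big)\,W|\zeta|^{2n-2}.
$$

\begin{lemma}\label{green}
If $\rho$ is sufficiently close to $1$, then $I_\xi(H)\ge C^{-1}\|H\|_\xi^2$ for every holomorphic section $H$ of $S$ over $D_\xi$ with $\|H\|_\xi<\infty$.
\end{lemma}

\begin{proof}
Let $\Phi$ map the unit disc $\Delta$ conformally onto $D_\xi$, with $\Phi(0)=0$. Below, $o(1)$ refers to $\rho\to1$ and is uniform in $D$, $\xi$ and $f$. We first record two properties of $\Phi$.

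(a) {\it We have $W(\Phi(\lambda)\xi)=(1+o(1))(1-|\lambda|^2)|\Phi'(\lambda)|$, uniformly in $\lambda$.}

Write $\Phi(\lambda)=rb$ with $b\in\partial D_\xi$, and rotate so that $b>0$. By \eqref{dist}, $W=(1+o(1))(1-r^2)$. We must show the same for the conformal radius $(1-|\lambda|^2)|\Phi'(\lambda)|$ of $D_\xi$ at $rb$. It suffices to do this along sequences with $\rho\to1$ on which $r$ converges.

If $\lim r<1$, the domains converge to $\Delta$. Suppose $r\to1$. The domain $D_\xi$ contains the open cone with vertex $b$ over $\rho\Delta$, and it omits the opposite cone. Hence the domains $(b-D_\xi)/(1-r)$ converge to the right half-plane, while the marked point tends to $1$. In both cases Carath\'eodory's kernel theorem gives the assertion.

(b) {\it The function $\beta=\big(n\log(\Phi/\lambda)-\frac12\log\Phi'\big)'$ satisfies}
$$
\int_\Delta|\beta F|^2(1-|\lambda|^2)\le o(1)\|F\|^2_{H^2(\Delta)},\qquad F\in H^2(\Delta).
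$$

By Schwarz's lemma, $\rho\le|\Phi/\lambda|\le1$. For $|\mu|\le\rho$ and $0\le t\le1$, multiplication by $1-t(1-\mu)$ maps $D_\xi$ into itself. Conjugate this map by $\Phi$, apply Schwarz's lemma and differentiate at $t=0$. We obtain ${\rm Re}\,[(1-\mu)\Phi/(\lambda\Phi')]\ge0$, whence $|\arg(\lambda\Phi'/\Phi)|\le\arccos\rho$.

Thus $\beta$ is a fixed linear combination of two derivatives $G'$, where $G$ is holomorphic and $|{\rm Re}\,G|\le\eta=o(1)$. Applying \eqref{mult} on $\Delta$ with $c=e^{G/\eta}$ proves (b).

Now put $F=\Phi^n(\Phi')^{1/2}H\circ\Phi$. Then $F(0)=0$ and $\|F\|_{H^2(\Delta)}\asymp\|H\|_\xi$ (cf. \cite{Kenig}). Since $N=2n$,
$$
(\Phi')^{3/2}\,(\zeta^{n-1}\cD H)\circ\Phi=\nabla_\lambda F+\Big(\frac n\lambda+\beta\Big)F.
$$
Consider
$$
J=\int_\Delta\Big(\Big|\nabla_\lambda F+\frac n\lambda F\Big|^2-\Theta\Big(\frac{\partial}{\partial\lambda}\otimes F\Big)\Big)(1-|\lambda|^2).
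$$
By \eqref{mult} on $\Delta$, each of its two terms is at most $C\|F\|^2_{H^2(\Delta)}$. A change of variables, together with (a) and (b), therefore gives
$$
I_\xi(H)=J+o(1)\|F\|^2_{H^2(\Delta)}.
$$

To estimate $J$, assume first that $F$ and $f\circ\Phi$ are holomorphic near $\overline\Delta$. In the metric of $S$,
$$
\frac{\partial^2|F|^2}{\partial\lambda\partial\bar\lambda}=|\nabla_\lambda F|^2-\Theta\Big(\frac{\partial}{\partial\lambda}\otimes F\Big),\qquad
2\,{\rm Re}\,\Big\langle\nabla_\lambda F,\frac F\lambda\Big\rangle=\frac1{|\lambda|}\frac{\partial|F|^2}{\partial|\lambda|}.
$$
Green's formula and a radial integration by parts yield
$$
J=\frac12\int_{\partial\Delta}|F|^2|d\lambda|+(2n-1)\int_\Delta|F|^2+n^2\int_\Delta\Big|\frac F\lambda\Big|^2(1-|\lambda|^2).
$$
Hence $J\ge C^{-1}\|F\|^2_{H^2(\Delta)}$. The general case of this inequality follows by dilating $F$ and $f\circ\Phi$ and using dominated convergence. The lemma follows.
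\end{proof}

3.2. We prove Proposition~\ref{loc:C1}. Let $x\in H^2(D)\otimes\Lambda^k$ with $d_fx=0$. We look for $y\in H^2(D)\otimes\Lambda^{k+1}$ with $d_fy=x$ and
\begin{equation}\label{goal}
\|y\|_D\le C\|x\|_D.
\end{equation}
Note that $\|x\circ\tau_t\|_D\le C\|x\|_D$ for $1/2\le t<1$. By Montel's theorem and Fatou's lemma, we may replace $f,x$ by $f\circ\tau_t$, $x\circ\tau_t$. So we assume that they are holomorphic, and that \eqref{data} holds, on the contractible Stein domain $t^{-1}D\supset\overline D$.

Let $P$ be the orthogonal projection of $L^2(D,S;W\,dV)$ onto its subspace of holomorphic sections. We claim:

\smallskip

{\it If $y\in H^2(D)\otimes\Lambda^{k+1}$ satisfies $d_fy=x$, and the section $u=y-\gamma\wedge x$ of $S$ satisfies $P\cD u=0$, then \eqref{goal} holds.}

\smallskip

For an $S$-valued form $v=\sum v_jd\bar z_j$, put
$$
|v|_\Theta=\sup\Big\{\Big|\sum\langle v_j,u_j\rangle\Big|:\Theta\Big(\sum\frac{\partial}{\partial z_j}\otimes u_j\Big)\le1\Big\}.
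$$
Since $\cD u$ is orthogonal to the holomorphic sections, the $L^2$ estimate for Nakano semipositive bundles with a psh weight (cf. \cite{Demailly}) gives
\begin{equation}\label{nakano}
\int_D|\cD u|^2W\le\int_D|\db\cD u|_\Theta^2W.
\end{equation}
We have $\db u=\sum b_ld\bar f_l$, where $b_l=-(\partial\gamma/\partial\bar f_l)\wedge x$ is a section of $S$. Therefore
$$
\db\cD u=\sum_l(\cD b_l)\,d\bar f_l-\sum_{j,l}z_j\Theta_{j\bar l}u\,d\bar z_l.
$$
By \eqref{nak} and \eqref{size}, the first sum has $\Theta$-length at most $C(|x|+|Rx|+|x||Rf|)$. By Schwarz's inequality for $\Theta$, the second has $\Theta$-length at most $\Theta(R\otimes u)^{1/2}$, with constant exactly $1$. This use of the $L^2$ estimate is modeled on Berndtsson's curvature computation \cite{Berndtsson}.

Put $Q=\int_D\Theta(R\otimes u)W$. By \eqref{mult}, $Q\le C(\|y\|_D+\|x\|_D)^2$. By \eqref{nakano}, $\int_D|\cD u|^2W\le(Q^{1/2}+C\|x\|_D)^2$. Consequently
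\begin{equation}\label{upper}
\int_D|\cD u|^2W-Q\le C\|x\|_D(\|y\|_D+\|x\|_D).
\end{equation}

Up to a dimensional constant, the left-hand side is $\int_{\partial\B}I_\xi(u)\,d\sigma(\xi)$. For almost every $\xi$ we have $\|y\|_\xi<\infty$. For such $\xi$, take $c$ as in \eqref{carleson} and write
$$
u=H+(c-\gamma)\wedge x,\qquad H=y-c\wedge x.
$$
Then $H$ is a holomorphic section of $S$ over $D_\xi$. Lemma~\ref{green}, \eqref{size} and \eqref{mult} give
$$
I_\xi(u)\ge C^{-1}\|H\|_\xi^2-C\|x\|_\xi(\|H\|_\xi+\|x\|_\xi).
$$
With a larger $C$, it follows that $I_\xi(u)\ge C^{-1}\|y\|_\xi^2-C\|x\|_\xi^2$. Integrating in $\xi$ and comparing with \eqref{upper} proves the claim.

It remains to find $y$ as in the claim. By Grauert's theorem, $S$ has a holomorphic frame on $t^{-1}D$. Consider the operator $P\cD$ from the $H^2$ sections of $S$ to the range of $P$. In this frame it reads
$$
H\longmapsto(R+N)H+P(BH),
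$$
where $B$ is a bounded matrix function. The first summand is an isomorphism, by 2.2. The second is compact, because $H^2(D)$ embeds compactly in $L^2(D)$. So $P\cD$ is Fredholm of index zero. The claim with $x=0$ shows that it is injective, hence it is onto.

By Cartan's Theorem B, there is a holomorphic $y_0$ on $t^{-1}D$ with $d_fy_0=x$. Choose $H$ such that $P\cD H=-P\cD(y_0-\gamma\wedge x)$. Then $y=y_0+H$ satisfies the hypotheses of the claim. Q.E.D.

\medskip

3.3. Finally we prove Theorem~\ref{th:C1}. Take $\rho$ from Proposition~\ref{loc:C1} and put $\varepsilon=(1-\rho)/4$. Let $p\in\partial\Omega$. Magnify $\Omega$ by an arbitrarily large factor. In suitable real orthonormal coordinates we then have $p=(0,1-\varepsilon)$ and
$$
D:=\Omega\cap\B=\{x\in\B:x_{2n}<\varphi(x')\},
$$
where $\varphi$ has Lipschitz constant at most $\varepsilon$. Note that $\varphi\ge1-2\varepsilon$ for $|x'|\le1$.

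Let $x\in D$, $|a|<\rho$, $0\le t\le1$ and $y=(1-t)x+ta$. Then
$$
y_{2n}<(1-t)\varphi(x')+t(1-4\varepsilon)\le\varphi(x')-2\varepsilon t\le\varphi(y').
$$
Thus $D$ is $\rho$-starlike. At interior points we use small balls. The theorem now follows from Propositions~\ref{loc:C1} and~\ref{patch}. Q.E.D.

\section{Proof of Theorem~\ref{th:alpha}}

By Proposition~\ref{patch} with $s=\alpha/2$, it suffices to show that the Koszul complex on $A^2_\alpha(D)$ is exact for every pseudoconvex starlike domain $D$. We shall repeat the construction of 2.3 for forms of every degree. The operator $T$ mixes covectors from different points of a ray, so we need a K\"ahler metric which almost dominates its own dilates.

\begin{lemma}\label{metric}
For each $\varepsilon>0$ there is a smooth strictly psh function $\psi$ on $D$ with $e^{-\psi}\asymp\delta^\varepsilon$ such that $\omega=i\partial\db\psi$ satisfies
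\begin{enumerate}
\item $|d\bar f_j|_\omega\le C$ and $|d\overline{Rf_j}|_\omega\le C/\delta$ for all $j$;
\item $\tau_t^*\omega\le Ct^{-1}\big(\delta(tz)/\delta(z)\big)^\varepsilon\,\omega$ at each $z\in D$, for $0<t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Harrington} and Richberg's regularization theorem, there is a smooth psh function $\varrho<0$ on $D$ with $-\varrho\asymp\delta^\eta$ for some $\eta>0$. The size of $\eta$ plays no role. The function $\kappa=-\eta^{-1}\log(-\varrho)$ satisfies
$$
e^{-\kappa}\asymp\delta,\qquad i\partial\db\kappa\ge\eta\,i\partial\kappa\wedge\db\kappa.
$$
Let $F=R^kf_j$ with $0\le k\le2$. Then $e^{-k\kappa}F$ is bounded, by Cauchy's estimates. Writing $\vartheta=dF-2kF\partial\kappa$, we get
\begin{align*}
i\partial\db\big(e^{-2k\kappa}|F|^2\big)&=e^{-2k\kappa}\big(i\vartheta\wedge\bar\vartheta-2k|F|^2i\partial\db\kappa\big)\\
&\ge\tfrac12e^{-2k\kappa}\,i\,dF\wedge d\bar F-C\,i\partial\db\kappa.
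\end{align*}
Put
$$
\psi_0=(1+\varepsilon)\kappa+|z|^2+b\sum_{k=0}^2e^{-2k\kappa}|R^kf|^2.
$$
For small $b>0$, this function is strictly psh, $e^{\psi_0}\asymp\delta^{-1-\varepsilon}$, and
$$
i\partial\db\psi_0\ge C^{-1}\sum_{k=0}^2\delta^{2k}\,i\partial\db|R^kf|^2.
$$
Now define $\psi$ by
$$
e^{\psi(z)}=\int_0^1e^{\psi_0(sz)}ds.
$$
Since $\delta(sz)\asymp\delta(z)+1-s$, we have $e^\psi\asymp\delta^{-\varepsilon}$. For any representation $e^\psi=\int e^{\psi_s}d\mu(s)$, Schwarz's inequality gives
\begin{equation}\label{lse}
i\partial\db\psi\ge\int e^{\psi_s-\psi}\,i\partial\db\psi_s\,d\mu(s).
\end{equation}
In particular, $\psi$ is strictly psh. Apply \eqref{lse} to the decomposition
$$
e^{\psi(z)}=te^{\psi(tz)}+\int_t^1e^{\psi_0(sz)}ds,
$$
in which both terms have psh logarithms. We get $\omega\ge te^{\psi(tz)-\psi(z)}\tau_t^*\omega$, which is (2).

To prove (1), fix $z\in D$ and a vector $X$. Put $\ell=\delta(z)/2$ and $a_k(s)=d(R^kf)_{sz}(sX)$, so that $sa_k'(s)=a_{k+1}(s)$. On $[1-\ell,1]$ we have $e^{\psi_0(sz)-\psi(z)}\asymp1/\ell$. Thus \eqref{lse} yields
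$$
|X|_\omega^2\ge\frac1{C\ell}\int_{1-\ell}^1\sum_{k=0}^2\ell^{2k}|a_k(s)|^2ds.
$$
The Sobolev inequality in one variable gives
$$
|a_k(1)|^2\le\frac C\ell\int_{1-\ell}^1(|a_k|^2+\ell^2|a_k'|^2)\,ds.
$$
Taking $k=0,1$, we find $|df(X)|+\delta\,|d(Rf)(X)|\le C|X|_\omega$, which is (1).
\end{proof}

Fix $\varepsilon>0$ with $\alpha+n\varepsilon<1$. Let $V^q$ be the space of smooth $(0,q)$-forms $v$ on $D$ such that
$$
\int_D\big(|v|_\omega^2+\delta^2|Lv|_\omega^2\big)\,\delta^{-\alpha}<\infty,
$$
the integral being taken with respect to Lebesgue measure. By Cauchy's estimates, $V^0\cap{\mathcal O}(D)=A^2_\alpha(D)$.

\begin{proposition}\label{solve}
For $q\ge1$, every $\db$-closed form in $V^q$ lies in $\db V^{q-1}$.
\end{proposition}

\begin{proof}
Let $v\in V^q$ be closed. The weight $\varphi=\psi+(2-\alpha-\varepsilon)\kappa$ satisfies $i\partial\db\varphi\ge\omega$ and $e^{-\varphi}\asymp\delta^{2-\alpha}$. On a pseudoconvex domain, the $L^2$ estimate for $(n,q)$-forms holds for every K\"ahler metric, complete or not (cf. \cite{Demailly}). It gives a form $w$ with
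$$
\db w=(L+N)v,\qquad\int_D|w|_\omega^2\delta^{2-\alpha}\le C\int_D|(L+N)v|_\omega^2\delta^{2-\alpha}<\infty.
$$
We take the minimal solution, which is smooth by elliptic regularity.

Put $u=Tw$. Then $\db u=v$ and $Lu=w-Nu$. The factor in Lemma~\ref{metric}\,(2) is bounded below, and $w$ has degree at most $n$. Hence
$$
\big(\delta^{n\varepsilon/2}|u|_\omega\big)(z)\le C\int_0^1t^{N-n/2-1}\big(\delta^{n\varepsilon/2}|w|_\omega\big)(tz)\,dt.
$$
Apply Lemma~\ref{hardy} with $M=3n/2$ and $\beta=-\alpha-n\varepsilon>-1$. We obtain
$$
\int_D|u|_\omega^2\delta^{-\alpha}\le C\int_D|w|_\omega^2\delta^{2-\alpha}.
$$
Thus $u\in V^{q-1}$.
\end{proof}

Now we prove Theorem~\ref{th:alpha}. If $\chi$ is smooth near $\{\nu\le|a|\le1\}$, then $\chi(f)$ and $\delta L(\chi(f))$ are bounded. So each $V^q$ is stable under multiplication by $\chi(f)$. Since $L\,d\bar f_j=d\overline{Rf_j}$, Lemma~\ref{metric}\,(1) shows that exterior multiplication by $d\bar f_j$ maps $V^q$ into $V^{q+1}$. The same is then true of $\db\gamma_j$.

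Let $x\in A^2_\alpha(D)\otimes\Lambda^k$ with $d_fx=0$. By these remarks, all the forms $\gamma\wedge x_r$ of Lemma~\ref{chase} have components in $V^r$. That lemma and Proposition~\ref{solve} give a holomorphic $y\in V^0\otimes\Lambda^{k+1}$ with $d_fy=x$. Hence the Koszul complex on $A^2_\alpha(D)$ is exact. Q.E.D.

\begin{thebibliography}{99}

\bibitem{Andersson} M. Andersson, {\it The $H^2$ corona problem and $\bar\partial_b$ in weakly pseudoconvex domains}, Trans. Amer. Math. Soc. {\bf 342} (1994), 241--255.

\bibitem{Berndtsson} B. Berndtsson, {\it Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. {\bf 169} (2009), 531--560.

\bibitem{BC} B. Berndtsson and Ph. Charpentier, {\it A Sobolev mapping property of the Bergman kernel}, Math. Z. {\bf 235} (2000), 1--10.

\bibitem{Carleson} L. Carleson, {\it Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. {\bf 76} (1962), 547--559.

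\bibitem{Chen} B.-Y. Chen, {\it Weighted Bergman spaces and the $\bar\partial$-equation}, Trans. Amer. Math. Soc. {\bf 366} (2014), 4127--4150.

\bibitem{Dahlberg} B. E. J. Dahlberg, {\it Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain}, Studia Math. {\bf 67} (1980), 297--314.

\bibitem{Demailly} J.-P. Demailly, {\it Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982), 457--511.

\bibitem{Dufresnoy} A. Dufresnoy, {\it Sur l'op\'erateur $d''$ et les fonctions diff\'erentiables au sens de Whitney}, Ann. Inst. Fourier (Grenoble) {\bf 29} (1979), 229--238.

\bibitem{EP} J. Eschmeier and M. Putinar, Spectral Decompositions and Analytic Sheaves, Oxford University Press, 1996.

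\bibitem{Garnett} J. B. Garnett, Bounded Analytic Functions, GTM {\bf 236}, Springer, 2007.

\bibitem{Harrington} P. S. Harrington, {\it The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. {\bf 15} (2008), 485--490.

\bibitem{H65} L. H\"ormander, {\it $L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. {\bf 113} (1965), 89--152.

\bibitem{H67} L. H\"ormander, {\it Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. {\bf 73} (1967), 943--949.

\bibitem{JK} D. Jerison and C. E. Kenig, {\it The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. {\bf 130} (1995), 161--219.

\bibitem{Kenig} C. E. Kenig, {\it Weighted $H^p$ spaces on Lipschitz domains}, Amer. J. Math. {\bf 102} (1980), 129--163.

\bibitem{Leiterer} J. Leiterer, {\it Banach coherent analytic Fr\'echet sheaves}, Math. Nachr. {\bf 85} (1978), 91--109.

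\bibitem{Sibony} N. Sibony, {\it Probl\`eme de la couronne pour des domaines pseudoconvexes \`a bord lisse}, Ann. of Math. {\bf 126} (1987), 675--682.

\bibitem{Skoda} H. Skoda, {\it Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. {\bf 5} (1972), 545--579.

\bibitem{SZ} Z. S{\l}odkowski and W. \.Zelazko, {\it On joint spectra of commuting families of operators}, Studia Math. {\bf 50} (1974), 127--148.

\bibitem{Xing} X. Xing, {\it The $H^p$-Corona theorem on bounded pseudoconvex domains with $C^2$ boundary}, arXiv:2611.30323.

\end{thebibliography}
\end{document}
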